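\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,mathrsfs}

\title{Carter-Payne homomorphisms and spin decomposition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Carter-Payne homomorphisms, queer supergroup, spin representations.}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nn}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\cat}{\mathscr C}
\newcommand{\OO}{\mathscr O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
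\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{abstract}
We show that, in every odd characteristic, homomorphisms between Weyl modules
of $GL_n$ give rise to homomorphisms between highest weight modules of the
queer supergroup $Q(n)$, with no restriction on the rank or on the atypicality
of the weights. This yields a spin analogue of the Carter-Payne theorem. We
also prove that the decomposition numbers of the Schur algebras give lower
bounds for the spin decomposition numbers of the symmetric groups.
\end{abstract}
\maketitle

\section{Introduction}
The representations of the symmetric groups are controlled by the general
linear group $G=GL_n$. Their spin representations are controlled in the same
way by the queer supergroup $Q=Q(n)$, as was shown by Sergeev~\cite{Sergeev}
over~$\C$ and by Brundan and Kleshchev~\cite{BK1,BK2} in odd characteristic.
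The modular spin theory is much less developed than the linear one. The aim of
this paper is to carry homomorphisms and composition factors from the linear
theory into the spin theory.

Fix an algebraically closed field $k$ of characteristic $p>2$. For a
partition~$\alpha$ with at most $n$ parts let $\Delta(\alpha)$ be the Weyl
module of~$G$ and let $L_G(\alpha)$ be its simple head. Write
$\varepsilon_1,\dots,\varepsilon_n$ for the standard basis of~$\Z^n$. The basic
existence theorem in the linear case is the following.

\begin{theorem}[Carter and Payne~\cite{CP}]\label{classical}
Let $\beta$ and $\alpha=\beta+\gamma(\varepsilon_a-\varepsilon_z)$ be
partitions, where $a<z$ and $0<\gamma<p^l$. If
$\beta_a-\beta_z+z-a+\gamma\equiv0\pmod{p^l}$ then
$\Hom_G(\Delta(\beta),\Delta(\alpha))\ne0$.
\end{theorem}

Building on work of Ellers and Murray~\cite{EM}, Lyle and Mathas~\cite{LM}
obtained many of these maps from polynomials in the Jucys-Murphy elements.
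Larger families of homomorphisms are constructed
in~\cite{FM,LM2,Forsberg}. We know of no version of Theorem~\ref{classical}
for~$Q$. The closest results are those of Kleshchev and Shchigolev~\cite{KS},
whose lowering operators move a single node. One difficulty is that Kempf's
vanishing theorem fails for~$Q$, so that the universal highest weight modules
$V(\la)$ of~\cite{BK2} have no Weyl character formula; see~\cite{Brundan}.

Call $\la\in\Z^n$ \textbf{strict} if $\la_1>\dots>\la_n\ge0$. Equivalently,
$\la-\rho$ is a partition, where $\rho=(n-1,\dots,1,0)$. For strict~$\la$,
Schur's $P$-function in $n$ variables is
\begin{equation}\label{Pfunction}
P_\la=\prod_{i<j}(x_i+x_j)\cdot\ch\Delta(\la-\rho);
\end{equation}
see \cite[III.8]{Macdonald}. In Section~\ref{WeylSection} we attach to each
strict~$\la$ a canonical $Q$-supermodule $W(\la)$, generated by a primitive
vector of weight~$\la$, which we call a \textbf{spin Weyl module}. Homomorphisms
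are even unless we say otherwise. Our first main result is the following.

\begin{theorem}\label{transfer}
Suppose that $\la$ and $\mu$ are strict. Then $\ch W(\la)=2^nP_\la$ and
\[
\dim\Hom_Q\bigl(W(\la),W(\mu)\bigr)\ge
2^{n-1}\dim\Hom_G\bigl(\Delta(\la-\rho),\Delta(\mu-\rho)\bigr).
\]
\end{theorem}

The factor $2^{n-1}$ is the dimension of $\End_Q(W(\la))$. Thus every existence
theorem for homomorphisms between Weyl modules has a spin counterpart. For
example, by~\cite{Lyle}, the ratio
$\dim\Hom_Q(W(\la),W(\mu))/\dim\End_Q(W(\la))$ is unbounded for each fixed~$p$,
as $n$, $\la$ and~$\mu$ vary. Theorem~\ref{classical} gives a spin Carter-Payne
theorem.

\begin{corollary}\label{spinCP}
Suppose that $\la$ and $\mu=\la+\gamma(\varepsilon_a-\varepsilon_z)$ are strict,
where $a<z$ and $0<\gamma<p^l$. If $\la_a-\la_z+\gamma\equiv0\pmod{p^l}$ then
$\Hom_Q(W(\la),W(\mu))\ne0$.
\end{corollary}

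When the rows involved are far enough apart we also obtain homomorphisms between
the modules of Brundan and Kleshchev.

\begin{theorem}\label{universal}
Suppose that $\la$ and $\mu$ are strict, that they agree outside rows
$a,\dots,z$, and that $\mu_i-\mu_{i+1}\ge z-a$ for $a\le i<z$. If
$\Hom_G(\Delta(\la-\rho),\Delta(\mu-\rho))\ne0$ then there is a non-zero, even or
odd, homomorphism $V(\la)\to V(\mu)$.
\end{theorem}

For our second main result, let $L(\la)$ be the irreducible $Q$-supermodule
over~$k$ of highest weight~$\la$ and let $L_\C(\mu)$ be the irreducible
supermodule over~$\C$ of strict highest weight~$\mu$. Define the \textbf{spin
decomposition numbers} $D_{\mu\la}$ by
$\ch L_\C(\mu)=\sum_\la D_{\mu\la}\ch L(\la)$. When $\la$ is a restricted
$p$-strict partition, $D_{\mu\la}$ is a decomposition number of the Sergeev
superalgebra. It is therefore, up to a power of~$2$, a decomposition number of
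a double cover of the symmetric group~\cite[\S10]{BK1}. Set
$d_{\alpha\beta}=[\Delta(\alpha):L_G(\beta)]$. Let $\ell(\mu)$ be the number of
non-zero parts of~$\mu$ and let $h(\la)$ be the number of parts of~$\la$ which
are prime to~$p$.

\begin{theorem}\label{decomposition}
There are non-negative integers $A_{\beta\la}$, which vanish unless
$\la\le\beta+\rho$, such that
\[
D_{\mu\la}=2^{\lceil\ell(\mu)/2\rceil-n}\sum_\beta d_{\mu-\rho,\beta}\,A_{\beta\la}
\]
for all strict $\mu$ and all $\la$. If $\la$ is also strict then
\[
D_{\mu\la}\ge2^{\lceil\ell(\mu)/2\rceil-\lceil h(\la)/2\rceil}\,d_{\mu-\rho,\la-\rho}.
\]
\end{theorem}

Earlier comparisons between the two theories apply to special blocks. In
characteristic zero, Frisk and Mazorchuk~\cite{FrM} and Brundan and
Davidson~\cite{BD} identify certain typical or non-integral blocks for the queer
Lie superalgebra with blocks of type~$A$. Fayers~\cite{Fayers} compares
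canonical bases of types $A^{(1)}$ and $A^{(2)}$ in certain weight spaces, and
the decomposition numbers of spin RoCK blocks of abelian defect are found
in~\cite{FKM}. The theorems above allow any rank, any defect and any number of
atypical pairs $\la_i+\la_j\equiv0\pmod p$. On the other hand, they give lower
bounds only and our maps are not explicit. We do not know if the hypothesis on
the gaps in Theorem~\ref{universal} is necessary.

The idea of the proof is to twist the action of the Lie algebra of~$G$ by $t$
times the trace, where $t$ is an indeterminate. At $t=0$ we have the
representations of~$Q$. At $t=\infty$ the odd part of the Lie superalgebra
generates a Clifford algebra, and we are left with the representations of~$G$.
Semicontinuity lets us pass from generic~$t$ to $t=0$, but it points the wrong
way at infinity. We overcome this by using Jucys-Murphy elements to extend
classical Schur-Weyl duality to a formal neighbourhood of $t=\infty$.

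Section~2 introduces the deformation and proves the three theorems, assuming a
lifting result (Proposition~\ref{functor}). Section~3 proves that result by a
calculation in the affine Sergeev algebra.

\section{Homomorphisms between spin Weyl modules}
Let $\g=\mathfrak{gl}_n$, with matrix units~$E_{ij}$. Let $B$ be the group of
upper triangular matrices in~$G$, let $U$ be its unipotent radical and let $\bb$
and~$\nn$ be their Lie algebras. Weights and characters always refer to the
diagonal torus of~$G$, and weights are ordered by dominance. For standard facts
about Weyl modules see~\cite{Jantzen}.

\subsection{Deforming the queer supergroup}\label{DeformSection}
Let $R$ be a commutative $\Z_{(p)}$-algebra and fix $\xi,\eta\in R$. An object
of the category $\cat_R(\xi,\eta)$ is a finitely generated $R$-supermodule~$M$
with an even rational action of~$G_R$ and a $G_R$-equivariant map
$\g_R\otimes M\to M$, written $X\otimes m\mapsto\theta_Xm$, such that each
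$\theta_X$ is odd and
\begin{equation}\label{relation}
\theta_X\theta_Y+\theta_Y\theta_X=\xi\,\partial(XY+YX)+2\eta\tr(XY).
\end{equation}
Here $\partial$ is the derived action of~$\g$ on~$M$. Morphisms are even
$G_R$-homomorphisms which commute with all~$\theta_X$.

The Lie superalgebra of~$Q$ is $\q=\g\oplus\bar\g$, with
$[\bar X,\bar Y]=XY+YX$. A $Q$-supermodule is the same thing as a supermodule
for the Harish-Chandra pair $(G,\q)$; see~\cite{BK2,MS}. So $\cat_k(1,0)$ is the
category of finite dimensional $Q$-supermodules. The following facts are
immediate from~\eqref{relation}.
\begin{enumerate}
\item The tensor product of objects of $\cat_R(\xi,\eta)$ and
$\cat_R(\xi,\eta')$ lies in $\cat_R(\xi,\eta+\eta')$.
\item Multiplying every $\theta_X$ by $u\in R$ gives a functor
$\cat_R(\xi,\eta)\to\cat_R(u^2\xi,u^2\eta)$.
\item If $M\in\cat_R(1,0)$ and $c\in\Z$ then $M\otimes\det^{-c}\in\cat_R(1,c)$.
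\end{enumerate}
Throughout the paper we set
\[
\OO=k[[\pi]],\qquad K=k((\pi)),\qquad t=\pi^{-2}\in K.
\]
Using (2), we identify $\cat_K(1,t)$ with $\cat_K(\pi^2,1)$. Reduction
modulo~$\pi$ sends $\cat_\OO(\pi^2,1)$ to $\cat_k(0,1)$.

\subsection{Spin Weyl modules}\label{WeylSection}
A weight vector in $M\in\cat_R(\xi,\eta)$ is \textbf{primitive} if it is fixed
by~$U$ and killed by $\theta_X$ for all $X\in\nn$. The operators
$\theta_{E_{ii}}$ preserve the primitive vectors of each weight. On a weight
space they anticommute and their squares are scalars.

\begin{lemma}\label{filtration}
Suppose that $M$ is generated by an $R$-subsupermodule $Z$ which consists of
primitive vectors of weight~$\mu$ and is stable under the $\theta_{E_{ii}}$.
Then $M$ has a filtration by $G$-submodules whose $j$th factor is generated, as
a $G$-module, by the image of a $B$-homomorphism from
$\bigwedge^j(\g/\bb)\otimes Z$. In particular, every weight of~$M$ is at
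most~$\mu$, and $M_\mu=Z$.
\end{lemma}

\begin{proof}
Let $M^j$ be the $G$-submodule generated by the vectors
$\theta_{X_1}\cdots\theta_{X_i}m$ with $i\le j$ and $m\in Z$. Equivariance gives
$\theta_XM^j\subseteq M^{j+1}$, so $M=\bigcup_jM^j$. The natural map
$\g^{\otimes j}\otimes Z\to M^j/M^{j-1}$ is a $B$-homomorphism. It is alternating
by~\eqref{relation}, and it vanishes when the last factor lies in~$\bb$.
\end{proof}

For dominant~$\la$ there is an object $M_R(\la)\in\cat_R(\xi,\eta)$ which is
freely generated by an even primitive vector $v_\la$ of weight~$\la$. To
construct it, give $\bigoplus_j\g_R^{\otimes j}\otimes\Delta_R(\la)$ the diagonal
action of~$G$, let $\theta_X$ act by tensoring on the left with~$X$, and
impose~\eqref{relation}. The result is filtered by quotients of the modules
$\bigwedge^j\g_R\otimes\Delta_R(\la)$, so it is finitely generated. Now factor
out the subobject generated by the $\theta_Xv_\la$, for $X\in\nn$, where $v_\la$
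is the highest weight vector of $\Delta_R(\la)$.

This construction commutes with base change. The morphisms $M_R(\la)\to M$
correspond to the even primitive vectors of weight~$\la$ in~$M$. By
Lemma~\ref{filtration}, the weights of $M_R(\la)$ are at most~$\la$, and its
$\la$-weight space is spanned by the $2^n$ vectors
\begin{equation}\label{top}
\theta_{E_{i_1i_1}}\cdots\theta_{E_{i_ji_j}}v_\la,\qquad i_1<\dots<i_j.
\end{equation}

Suppose that $\la$ is strict and take $R=k[t]$ and $(\xi,\eta)=(1,t)$. Let
$W_t(\la)$ be the quotient of $M_{k[t]}(\la)$ by its $k[t]$-torsion submodule.
The \textbf{spin Weyl module} is the $Q$-supermodule
\[
W(\la)=W_t(\la)/tW_t(\la).
\]

\subsection{The point at infinity}
From now on $M_\OO(\la)$ and $M_K(\la)$ are formed with parameters $(\pi^2,1)$,
and $\overline M(\la)=M_\OO(\la)/\pi M_\OO(\la)$ is the corresponding object of
$\cat_k(0,1)$. The objects of $\cat_k(0,1)$ are the $G$-equivariant supermodules
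for the Clifford algebra~$C$ of the trace form on~$\g$. Set
\[
S_\OO=M_\OO(\rho)\qquad\text{and}\qquad S=\overline M(\rho).
\]
We need Sergeev's character formula~\cite{Sergeev}: if $\mu$ is strict then
\begin{equation}\label{SergeevFormula}
\ch L_\C(\mu)=2^{\lceil\ell(\mu)/2\rceil}P_\mu.
\end{equation}

\begin{lemma}\label{spinor}
The $\OO$-module $S_\OO$ is free and $\ch S=2^n\prod_{i<j}(x_i+x_j)$. Moreover,
$1\mapsto v_\rho$ gives an isomorphism of $C$-supermodules
$C/\sum_{X\in\nn}C\theta_X\cong S$.
\end{lemma}

\begin{proof}
Put $m=2^{n(n+1)/2}$. For $N\in\cat_k(0,1)$ let $N^\nn$ be the common kernel of
the $\theta_X$ with $X\in\nn$. The elements $\theta_{E_{ij}}$ and
$\theta_{E_{ji}}$, for $i<j$, form mutually anticommuting hyperbolic pairs.
Hence $N\cong\bigwedge(\nn^-)\otimes N^\nn$, where $\nn^-$ is the transpose
of~$\nn$, and
\[
\ch N=\prod_{i<j}(x_i+x_j)\cdot x^{-\rho}\ch N^\nn.
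\]
In particular, $x^{-\rho}\ch N^\nn$ is symmetric. When $N=S$ all of its weights
are at most~$0$, so it is constant. Therefore $S^\nn=S_\rho$, and
$\dim S\le m$ by~\eqref{top}.

For the opposite bound consider $M_R(\rho)$, where $R=\Z_{(p)}[t]$ and the
parameters are $(1,t)$. Let $c$ be a positive integer. By \eqref{Pfunction} and
\eqref{SergeevFormula}, the object $L=L_\C(\rho+(c^n))\otimes\det^{-c}$ of
$\cat_\C(1,c)$ has dimension $2^{-\lfloor n/2\rfloor}m$. Its highest weight space
is a simple supermodule for the non-degenerate Clifford algebra generated by the
$\theta_{E_{ii}}$. The regular supermodule of this algebra is a direct sum of
$2^{\lfloor n/2\rfloor}$ copies of that simple supermodule, up to parity. The
corresponding sum of copies of~$L$ has dimension~$m$ and is generated by one
even primitive vector of weight~$\rho$. So the fibre of $M_R(\rho)$ at
$t=c\in\C$ has dimension at least~$m$. This holds for infinitely many~$c$, so the
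finitely generated $R$-module $M_R(\rho)$ has rank at least~$m$, and all of its
fibres have dimension at least~$m$.

We now have $m\le\dim_KM_K(\rho)\le\dim S\le m$. Thus $S_\OO$ is free and
$\dim S_\rho=2^n$, which gives the character. The map in the last assertion is
surjective, because $S^\nn=S_\rho$, and its source has dimension~$m$.
\end{proof}

If $N$ is a $G$-module then $S\otimes N$ is an object of $\cat_k(0,1)$, with $G$
acting diagonally and $C$ acting on the first factor.

\begin{lemma}\label{infinity}
If $\la$ is strict then $\overline M(\la)\cong S\otimes\Delta(\la-\rho)$.
\end{lemma}

\begin{proof}
Let $w$ be a highest weight vector of $\Delta(\la-\rho)$. The even primitive
vector $v_\rho\otimes w$ generates $S\otimes w$ under~$C$, so it generates
$S\otimes\Delta(\la-\rho)$. It therefore suffices to find a morphism
$S\otimes\Delta(\la-\rho)\to\overline M(\la)$ sending $v_\rho\otimes w$
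to~$v_\la$.

Let $H$ be the $G$-module of even $C$-homomorphisms $S\to\overline M(\la)$. By
Lemma~\ref{spinor}, evaluation at $v_\rho$ identifies $H$ with the even part of
$\overline M(\la)^\nn$, shifting weights by~$\rho$. So the weights of~$H$ are at
most $\la-\rho$, and $H$ contains a vector~$f$ of weight $\la-\rho$ with
$f(v_\rho)=v_\la$. There is then a $G$-homomorphism $\Delta(\la-\rho)\to H$
sending $w$ to~$f$. Composing with the evaluation map
$S\otimes H\to\overline M(\la)$ gives the required morphism.
\end{proof}

\subsection{Constructing homomorphisms}
Let $\mathscr S(n,r)$ be the Schur algebra over~$k$, whose modules are the
polynomial $G$-modules of degree~$r$. The next result says that all of these
modules, together with the maps between them, can be moved away from
$t=\infty$. We prove it in Section~3.

\begin{proposition}\label{functor}
There is a $k$-linear functor $F$ from finite dimensional
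$\mathscr S(n,r)$-modules to $\cat_\OO(\pi^2,1)$ such that each $F(N)$ is free
over~$\OO$ and $F(N)/\pi F(N)\cong S\otimes N$, naturally in~$N$.
\end{proposition}

\begin{corollary}\label{generic}
Suppose that $\la$ and $\mu$ are strict. Then $\ch M_K(\la)=2^nP_\la$ and
\[
\dim_K\Hom\bigl(M_K(\la),M_K(\mu)\bigr)\ge
2^{n-1}\dim\Hom_G\bigl(\Delta(\la-\rho),\Delta(\mu-\rho)\bigr).
\]
\end{corollary}

\begin{proof}
Lift $v_\rho\otimes w$ to an even vector of weight~$\la$ in
$F(\Delta(\la-\rho))$. This vector is primitive because its weight is maximal, so
it defines a morphism $M_\OO(\la)\to F(\Delta(\la-\rho))$. This morphism is an
isomorphism modulo~$\pi$, by Lemma~\ref{infinity}, and its target is free. Hence
\[
M_\OO(\la)\cong F(\Delta(\la-\rho)).
\]
The character formula follows from Lemma~\ref{spinor} and~\eqref{Pfunction}.

For the inequality we may assume that $|\la|=|\mu|$. By the universal property,
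$\End(S)$ is the even part of~$S_\rho$, which has dimension~$2^{n-1}$. For the
same reason every endomorphism of $\overline M(\la)$ lifts to $M_\OO(\la)$. For
$\phi\in\End(S)$ choose a lift $\tilde\phi$ of $\phi\otimes1$. If
$f:\Delta(\la-\rho)\to\Delta(\mu-\rho)$ is a $G$-homomorphism then
$F(f)\circ\tilde\phi$ is a morphism $M_\OO(\la)\to M_\OO(\mu)$ which reduces to
$\phi\otimes f$. As $\phi$ and $f$ run through bases these reductions are
linearly independent over~$k$, so the morphisms are linearly independent
over~$K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
The $k[t]$-module $W_t(\la)$ is free and
$W_t(\la)\otimes_{k[t]}K\cong M_K(\la)$. Hence $\ch W(\la)=2^nP_\la$ by
Corollary~\ref{generic}.

Let $H$ be the $k[t]$-module of morphisms $W_t(\la)\to W_t(\mu)$. Inside the free
module of all $k[t]$-linear maps $W_t(\la)\to W_t(\mu)$ it is cut out by linear
equations. Consequently, $H$ is a direct summand of that module, and its rank is
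$\dim_K\Hom(M_K(\la),M_K(\mu))$. So $H/tH$ embeds in $\Hom_Q(W(\la),W(\mu))$, and
Corollary~\ref{generic} completes the proof.
\end{proof}

Corollary~\ref{spinCP} follows by applying Theorem~\ref{classical} with
$\beta=\la-\rho$, since then $\beta_a-\beta_z+z-a=\la_a-\la_z$.

\subsection{Decomposition numbers}
Recall from~\cite{BK2} that the highest weight space of $L(\la)$ is a simple
supermodule $\mathfrak u(\la)$ for the Clifford algebra generated by the
$\theta_{E_{ii}}$. It is unique up to parity and has dimension
$2^{\lceil h(\la)/2\rceil}$.

\begin{proof}[Proof of Theorem~\ref{decomposition}]
As $k$ is algebraically closed, the extension theorem for places gives a
valuation ring $R$ of~$K$ which contains $k[t]$, has residue field~$k$ and has
$t$ in its maximal ideal. Let $\beta$ be a partition with at most $n$ parts and
regard $N=F(L_G(\beta))\otimes_\OO K$ as an object of $\cat_K(1,t)$.

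The distribution algebra $\Dist(G)$ over~$k$ acts on~$N$ through a finite
dimensional Schur algebra. So a homogeneous $K$-basis of~$N$ generates a
finitely generated $G_R$-submodule~$N_0$. By~\eqref{relation}, the span $N_R$ of
the vectors $\theta_{X_1}\cdots\theta_{X_j}m$, where $m\in N_0$, $X_i\in\g_R$ and
$j\le n^2$, is stable under $G_R$ and all~$\theta_X$. It is finitely generated
and torsion free over a valuation ring, so it is free. Therefore $N_R\otimes_Rk$
is a $Q$-supermodule with the same character as~$N$. Let $A_{\beta\la}$ be the
multiplicity of $L(\la)$ in this supermodule, ignoring parity. Then
\[
2^n\prod_{i<j}(x_i+x_j)\cdot\ch L_G(\beta)=\sum_\la A_{\beta\la}\ch L(\la).
\]
Comparing highest weights shows that $A_{\beta\la}=0$ unless $\la\le\beta+\rho$,
and that $A_{\beta\la}=2^{n-\lceil h(\la)/2\rceil}$ if $\la=\beta+\rho$. Multiply
the displayed equation by $d_{\mu-\rho,\beta}$ and sum over~$\beta$. By
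\eqref{Pfunction} and \eqref{SergeevFormula}, the left hand side becomes
$2^{n-\lceil\ell(\mu)/2\rceil}\ch L_\C(\mu)$. This proves the formula for
$D_{\mu\la}$. Keeping only the term with $\beta=\la-\rho$ proves the inequality.
\end{proof}

\subsection{The universal highest weight modules}
The supermodule $V(\mu)$ is generated by a copy of $\mathfrak u(\mu)$ consisting
of primitive vectors. Up to parity, every $Q$-supermodule generated in this way
is a quotient of~$V(\mu)$; see~\cite{BK2}.

\begin{proof}[Proof of Theorem~\ref{universal}]
Let $\Phi=\{\varepsilon_i-\varepsilon_j\mid a\le i<j\le z\}$. For any module~$M$
let $M^\circ$ be the sum of its weight spaces with weights in $\mu+\Z\Phi$. For a
set $I$ of positive roots let $\Sigma I$ be the sum of its elements, and for
$\kappa\in\Z^n$ put
\[
\delta(\kappa)=\prod_{a\le i<j\le z}\frac{\kappa_i-\kappa_j+j-i}{j-i}.
\]
By Theorem~\ref{transfer} and Weyl's dimension formula,
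$\dim W(\mu)^\circ=2^nm$, where $m=2^{|\Phi|}\delta(\mu-\rho)$.

By Lemma~\ref{filtration}, $V(\mu)$ is filtered as a $G$-module by quotients of
Weyl modules $\Delta(\mu-\Sigma I)$. Here $I$ runs over the sets of positive
roots for which $\mu-\Sigma I$ is dominant, and each $I$ occurs
$\dim\mathfrak u(\mu)$ times. Only the sets $I\subseteq\Phi$ contribute to
$V(\mu)^\circ$, and then $\dim\Delta(\mu-\Sigma I)^\circ=\delta(\mu-\Sigma I)$.
For every $I\subseteq\Phi$ and $a\le i<z$ we have
$(\Sigma I)_i-(\Sigma I)_{i+1}\le z-a+1$, so our assumption on~$\mu$ gives
$\delta(\mu-\Sigma I)\ge0$. Hence
\[
\dim V(\mu)^\circ\le\dim\mathfrak u(\mu)\sum_{I\subseteq\Phi}\delta(\mu-\Sigma I)
=m\dim\mathfrak u(\mu).
\]
The equality is Brauer's formula, which applies because the multiset
$\{\rho-\Sigma I\mid I\subseteq\Phi\}$ is invariant under permutations of rows
$a,\dots,z$.

A composition series of the Clifford supermodule $W(\mu)_\mu$ generates a
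filtration of $W(\mu)$ with $2^n/\dim\mathfrak u(\mu)$ factors. Up to parity,
each factor~$N$ is a quotient of $V(\mu)$. Comparing dimensions, all of the maps
$V(\mu)^\circ\to N^\circ$ are bijective.

By Theorem~\ref{transfer}, $W(\mu)$ has a non-zero homogeneous primitive vector
of weight~$\la$, and therefore so does some factor~$N$. All weights between $\la$
and $\mu$ lie in $\mu+\Z\Phi$, so the preimage of this vector in $V(\mu)^\circ$ is
primitive. The primitive vectors of weight~$\la$ in $V(\mu)$ thus contain a copy
of $\mathfrak u(\la)$, up to parity, and the theorem follows.
\end{proof}

\begin{example}
Take $p=n=3$, $\la=(6,4,2)$ and $\mu=(8,4,0)$. Both weights are atypical.
Corollary~\ref{spinCP} applies with $(a,z,\gamma)=(1,3,2)$, and
Theorem~\ref{universal} gives a non-zero map $V(\la)\to V(\mu)$. As $\la$ is
restricted, Theorem~\ref{decomposition} shows that the spin representation
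of~$\Sym_{12}$ labelled by $(8,4)$ has a $3$-modular constituent labelled by
$(6,4,2)$.
\end{example}

\begin{example}
The inequality in Theorem~\ref{decomposition} can be strict. If $p=3$ and $n=2$
then $\Delta(2,0)$ is irreducible. However, $\ch L(3,0)=x_1^3+x_2^3$, so
$\ch L_\C(3,0)=2\ch L(3,0)+2\ch L(2,1)$.
\end{example}

\section{Jucys-Murphy elements acting on deformed tensor space}
It remains to prove Proposition~\ref{functor}. Apart from the definitions, this
section uses only Lemma~\ref{spinor}. Let $V=V_0\oplus V_1$ be the natural
$Q$-supermodule, so that $V_0$ is the natural $G$-module. After multiplying its
odd operators by~$\pi$ we regard $V_\OO=V\otimes\OO$ as an object of
$\cat_\OO(\pi^2,0)$. Then
\[
\Lambda=S_\OO\otimes V_\OO^{\otimes r}
\]
is an object of $\cat_\OO(\pi^2,1)$ which is free over~$\OO$. On
$\Lambda/\pi\Lambda=S\otimes V^{\otimes r}$ the operators $\theta_X$ act through
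the first factor only. We will lift the summand $S\otimes V_0^{\otimes r}$,
together with its action of the symmetric group~$\Sym_r$, to~$\Lambda$.

\subsection{The affine Sergeev algebra}
The \textbf{affine Sergeev algebra} $\mathscr H_r$ of Nazarov~\cite{Nazarov} is
generated by the simple transpositions $s_i\in\Sym_r$, by anticommuting odd
elements $c_1,\dots,c_r$ with $c_i^2=-1$, which are permuted by~$\Sym_r$, and by
commuting even elements $J_1,\dots,J_r$, the \textbf{Jucys-Murphy elements}. The
remaining relations say that $c_i$ anticommutes with $J_i$ and commutes with the
other~$J_j$, that $s_i$ commutes with $J_j$ if $j\ne i,i+1$, and that
\begin{equation}\label{mixed}
s_iJ_i=J_{i+1}s_i-1+c_ic_{i+1}.
\end{equation}
We use the following facts from \cite[Chapter~14]{Kleshchev}, written in the sign
convention of~\cite{HKS}. The algebra $\mathscr H_r$ is a free right
$k[J_1,\dots,J_r]$-module with basis the elements $wc_{i_1}\cdots c_{i_j}$, where
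$w\in\Sym_r$ and $i_1<\dots<i_j$. The symmetric polynomials in
$J_1^2,\dots,J_r^2$ are central. Finally, the elements
\[
\Psi_i=s_i(J_i^2-J_{i+1}^2)+(J_i+J_{i+1})-c_ic_{i+1}(J_i-J_{i+1})
\]
satisfy the braid relations and, for all polynomials $f$ in $J_1,\dots,J_r$,
\begin{equation}\label{intertwiners}
\Psi_if=(s_i\cdot f)\Psi_i,\qquad
\Psi_i^2=2J_i^2+2J_{i+1}^2-(J_i^2-J_{i+1}^2)^2.
\end{equation}

Let $\omega$ be the parity operator on~$V$. Hill, Kujawa and Sussan
\cite[Theorem~7.4.1]{HKS} show that, for any $\q$-supermodule~$M$, the algebra
$\mathscr H_r$ acts on $M\otimes V^{\otimes r}$ by $\q$-endomorphisms. The group
$\Sym_r$ acts by signed place permutations and $c_i$ acts on the $i$th copy
of~$V$. The element $J_1$ acts on $M$ and the first copy of~$V$ by a
$G$-invariant tensor of the form
\begin{equation}\label{Casimir}
\sum_{i,j}E_{ij}\otimes\omega E_{ji}+\sum_{i,j}\bar E_{ij}\otimes F_{ij},
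\end{equation}
where the $F_{ij}$ are odd endomorphisms of~$V$ with integer matrices. This
theorem is stated over~$\C$. It amounts to a list of identities in the torsion
free ring $U(\q_{\Z_{(p)}})\otimes\End(V_\Z)^{\otimes r}$, so it holds over~$K$
as well.

We apply this with $M=S_\OO\otimes_\OO K$. By~\eqref{relation} this is a
$\q$-supermodule, in which $X$ acts as $\partial(X)+\pi^{-2}\tr X$ and $\bar X$
acts as $\pi^{-1}\theta_X$. Set $y_i=\pi^2J_i$.

\begin{lemma}\label{leading}
Each $y_i$ acts as an endomorphism of the object~$\Lambda$. On
$\Lambda/\pi\Lambda$ it acts as $\omega$ on the $i$th copy of~$V$.
\end{lemma}

\begin{proof}
On $S_\OO$ the element $\pi^2E_{ij}$ acts as $\pi^2\partial(E_{ij})+\delta_{ij}$
and $\pi^2\bar E_{ij}$ acts as $\pi\theta_{E_{ij}}$. So the case $i=1$ follows
from~\eqref{Casimir}. The other cases follow by induction, since
$y_{i+1}=s_iy_is_i+\pi^2(1-c_ic_{i+1})s_i$ by~\eqref{mixed}.
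\end{proof}

\subsection{Renormalizing the intertwiners}
Let $\mathscr A$ be the $k[\pi]$-subalgebra of $\mathscr H_r[\pi^{\pm1}]$
generated by the $s_i$, $c_i$ and~$y_i$. It is a free right module of finite rank
over $k[\pi,y_1,\dots,y_r]$, with the basis given above. Its centre contains
$k[\pi][y_1^2,\dots,y_r^2]^{\Sym_r}$. Let $\mathfrak m$ be the maximal ideal of
this ring at the point $\pi=0$, $y_1^2=\dots=y_r^2=1$, and let
$\widehat{\mathscr A}$ be the $\mathfrak m$-adic completion of~$\mathscr A$.
Lemma~\ref{leading} gives $\mathfrak m\Lambda\subseteq\pi\Lambda$, so
$\widehat{\mathscr A}$ acts on~$\Lambda$.

Since $p\ne2$, the completion of $k[\pi,y_1,\dots,y_r]$ is a product of $2^r$
power series rings, one for each point $(\pm1,\dots,\pm1)$. Let $e$ be the
identity element of the factor
\[
\mathscr P=k[[\pi,y_1-1,\dots,y_r-1]]
\]
and set $\mathscr B=e\widehat{\mathscr A}e$ and $\tau_i=es_ie$. As a right
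$\mathscr P$-module $\mathscr B$ is a summand of the free module
$\widehat{\mathscr A}e$, so it is torsion free.

The elements $\tau_i$ do not satisfy the Coxeter relations, but they can be
corrected so that they do. The change of variables used to do this is of the
kind introduced by Kang, Kashiwara and Tsuchioka~\cite{KKT} and applied
in~\cite{BD}. What we need in addition is that it is integral, and trivial, at
$\pi=0$.

\begin{proposition}\label{Coxeter}
There are elements $\sigma_i\in\tau_i\mathscr P+\mathscr P$, for $1\le i<r$, which
satisfy the Coxeter relations of~$\Sym_r$ and are such that
$\sigma_i\equiv\tau_i\pmod{\pi\mathscr B}$.
\end{proposition}

\begin{proof}
Let $\mathscr B'$ be the algebra obtained from $\mathscr B$ by inverting the
central elements $\pi$ and $\prod_{i<j}(y_i^2-y_j^2)^2$. Then
$\mathscr B\subseteq\mathscr B'$, as $\mathscr B$ is torsion free. Define units
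of~$\mathscr P$ by
\[
u_i=\sqrt{y_i^2+\pi^4/4},\qquad N_{ij}=N_{ji}=\sqrt{(u_i+u_j)^2-\pi^4},
\]
taking the square roots with constant terms $1$ and~$2$, respectively. Put
$z_i=\pi^{-2}u_i$, so that $eJ_i^2=z_i^2-\frac14$. Note that
\begin{equation}\label{difference}
u_i-u_j=(y_i-y_j)\frac{y_i+y_j}{u_i+u_j},
\end{equation}
where the fraction is a unit of $\mathscr P$ which is congruent to~$1$
modulo~$\pi$. In particular, $z_i-z_j$ is invertible in~$\mathscr B'$ when
$i\ne j$.

By~\eqref{intertwiners} and continuity, $\Psi_i$ commutes with~$e$. Define
\[
\varphi_i=\pi^2e\Psi_iN_{i,i+1}^{-1}\in\mathscr B'.
\]
Then $\varphi_if=(s_i\cdot f)\varphi_i$ for $f\in\mathscr P$. The $\varphi_i$
satisfy the braid relations because the $\Psi_i$ do. Indeed, moving the
normalizing factors to the right in either side of
$\varphi_i\varphi_{i+1}\varphi_i=\varphi_{i+1}\varphi_i\varphi_{i+1}$ produces
$(N_{i,i+1}N_{i,i+2}N_{i+1,i+2})^{-1}$. Substituting $eJ_i^2=z_i^2-\frac14$
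in~\eqref{intertwiners} gives
\[
e\Psi_i^2=\bigl(1-(z_i-z_{i+1})^2\bigr)\bigl((z_i+z_{i+1})^2-1\bigr),
\]
and therefore $\varphi_i^2=1-(z_i-z_{i+1})^2$.

Now consider the degenerate affine Hecke algebra of $\Sym_r$, with Coxeter
generators $\sigma_i$, polynomial generators $z_i$ and cross relation
$\sigma_iz_i=z_{i+1}\sigma_i-1$. Its intertwiners $\sigma_i(z_i-z_{i+1})+1$
satisfy the relations that we have just found for the $\varphi_i$; see
\cite[\S3.8]{Kleshchev}. Once the $z_i-z_j$ are inverted these are defining
relations. This is because they let us write any word in the generators as a
combination of the products of intertwiners indexed by~$\Sym_r$, and these
products form a basis over the localized polynomial ring. It follows that the
elements
\[
\sigma_i=(\varphi_i-1)(z_i-z_{i+1})^{-1}\in\mathscr B'
\]
satisfy the Coxeter relations.

It remains to compute $\sigma_i$. Since $c_i$ changes the sign of~$y_i$ we have
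$ec_ic_{i+1}e=0$. Hence
\[
\varphi_i=\bigl(\pi^{-2}\tau_i(y_i-y_{i+1})+1\bigr)g_i,
\qquad\text{where }g_i=\frac{y_i+y_{i+1}}{N_{i,i+1}},
\]
and so
\begin{equation}\label{sigma}
\sigma_i=\tau_i\,g_i\frac{y_i-y_{i+1}}{u_i-u_{i+1}}+\pi^2\frac{g_i-1}{u_i-u_{i+1}}.
\end{equation}
We have $g_i\equiv1\pmod\pi$ because $u_j\equiv y_j\pmod\pi$. Setting
$y_{i+1}=y_i$ turns $N_{i,i+1}$ into $\sqrt{4u_i^2-\pi^4}=2y_i$, so $g_i-1$ is
divisible by $y_i-y_{i+1}$ in~$\mathscr P$. By~\eqref{difference}, both fractions
in~\eqref{sigma} therefore lie in~$\mathscr P$, and
$\sigma_i\equiv\tau_i\pmod{\pi\mathscr B}$.
\end{proof}

\begin{corollary}\label{tensorspace}
The module $E=e\Lambda$ is an $\OO$-free object of $\cat_\OO(\pi^2,1)$ on which
$\Sym_r$ acts by automorphisms. Moreover, $E/\pi E=S\otimes V_0^{\otimes r}$, with
$\Sym_r$ acting by place permutations.
\end{corollary}

\begin{proof}
The operators $e$ and $\sigma_i$ are $\pi$-adic limits of polynomials in the
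$s_j$ and~$y_j$, so they are endomorphisms of the object~$\Lambda$. By
Lemma~\ref{leading}, $e$ reduces to the projection onto $S\otimes V_0^{\otimes r}$.
On this space $\tau_i$ acts by swapping two places. Now apply
Proposition~\ref{Coxeter}.
\end{proof}

\subsection{Lifting Schur-Weyl duality}
The last ingredient is the rigidity of Young permutation modules in odd
characteristic.

\begin{lemma}\label{rigid}
There is an even isomorphism of $\OO\Sym_r$-modules
$E\cong S\otimes V_0^{\otimes r}\otimes\OO$ which is the identity modulo~$\pi$.
\end{lemma}

\begin{proof}
Let $Y=S\otimes V_0^{\otimes r}$ and let $H$ be the $\OO\Sym_r$-lattice of even
$\OO$-linear maps $Y\otimes\OO\to E$. Then $H/\pi H$ is the even part of
$\End_k(Y)$. This is a permutation module whose point stabilizers are conjugate
to Young subgroups. These groups are generated by involutions and $p$ is odd, so
$H^1(\Sym_r,H/\pi H)=0$ by Shapiro's lemma. Hence $H^1(\Sym_r,H)=0$ by Nakayama's
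lemma, and the identity map of~$Y$ lifts to an invariant element of~$H$. Any such
lift is an isomorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{functor}]
Use Lemma~\ref{rigid} to identify $E$ with $S\otimes V_0^{\otimes r}\otimes\OO$.
Since $\mathscr S(n,r)=\End_{\Sym_r}(V_0^{\otimes r})$, we have
\[
\mathscr E:=\End_{\OO\Sym_r}(E)=\End_k(S)\otimes\mathscr S(n,r)\otimes\OO.
\]
By Corollary~\ref{tensorspace}, the operators $\theta_X$ and the elements of
$\Dist(G)$ act on~$E$ through elements of~$\mathscr E$. In particular, every
$\mathscr E$-submodule of a direct sum of copies of~$E$ is a subobject.

For a finite dimensional $\mathscr S(n,r)$-module~$N$ define
\[
F(N)=S\otimes N\otimes\OO.
\]
This is an $\mathscr E$-module, so $\theta_X$ and $\Dist(G)$ act on it, and these
actions commute with $F(f)=1\otimes f\otimes1$ for every homomorphism~$f$. The
module $V_0^{\otimes r}$ is faithful for $\mathscr S(n,r)$, so $N$ is a subquotient
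of a direct sum of copies of $V_0^{\otimes r}$. Thus $F(N)$ is a subquotient of a
direct sum of copies of~$E$, and so it belongs to $\cat_\OO(\pi^2,1)$. It is free
over~$\OO$. Its reduction modulo~$\pi$ is the corresponding subquotient of a sum
of copies of $S\otimes V_0^{\otimes r}$, which is the object $S\otimes N$ of
$\cat_k(0,1)$.
\end{proof}

This finishes the proofs of Theorems~\ref{transfer}, \ref{universal}
and~\ref{decomposition}.

\end{document}
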